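\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{What Dynamical Translational Symmetry Breaking Measures:\\ Two-Site Criteria and Critical Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The time-averaged local translational contrast (TLTC) has been proposed as a dynamical order parameter for localization. We prove two-sided bounds that identify what it measures. In any statistically homogeneous lattice system, for one particle or for interacting particles at infinite temperature, the disorder-averaged contrast between two sites survives at long times if and only if the local density overlaps a normalizable conserved or time-periodic operator. At every finite time it lies between two powers of the mean squared return signal. These two quantities agree up to a constant factor in the Aubry-Andr\'e model, and up to a power of a logarithm in the Anderson model in any dimension, uniformly across the transition. They therefore have the same critical exponents. In the Aubry-Andr\'e model the TLTC decays exactly as $1/T$ in the extended phase, decays more slowly at the critical point, and saturates in the localized phase at a value that vanishes continuously at the transition. No thermalization or nondegeneracy assumption is used.
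\end{abstract}
\maketitle

{\em Introduction.---} A localization transition separates systems that forget a local disturbance from systems that remember it~\cite{Anderson,EM,MBL}. No symmetry of the Hamiltonian distinguishes the two. Wang~\cite{Wang} recently proposed describing the transition as the breaking of a dynamical translational symmetry (DTS). The order parameter is the time-averaged local translational contrast (TLTC), the time average of the squared density difference between two sites. Reference~\cite{Wang} supports this with numerics for three chains. It also argues that the TLTC vanishes when eigenstates are uniformly extended or obey the eigenstate thermalization hypothesis (ETH). Those arguments give no converse and no rate, and they do not reach critical points.

Much more is known about the signal at the starting site alone. By Wiener's theorem, a persistent return probability is equivalent to point spectrum~\cite{KS,Last}. A persistent autocorrelation reflects conserved operators~\cite{Mazur,Chandran}. A contrast, however, is a difference of two signals, and these results do not say whether the two cancel. Near a continuous transition wave packets are wide, so the difference could be much smaller than either term and have exponents of its own. An excess of probability at the starting site is known from field theory as the dynamical echo~\cite{Echo}, and imbalance decay has been related to returns in Ref.~\cite{Imbalance}. We know of no rigorous bound that excludes the cancellation.

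In this work we prove such bounds. Theorem~1 gives a necessary and sufficient condition for DTS breaking, with finite-time estimates, for free and interacting systems in every dimension. Theorem~2, the main result, shows that a nonuniform potential prevents the cancellation on all time scales. Theorem~3 applies this to the three regimes of the Aubry-Andr\'e (AA) model. We also show where the original proposal has to be modified. Proofs of the theorems are in the End Matter.

{\em Dynamical translational symmetry.---} We work on the infinite lattice $\Z^d$ and consider two protocols. Each defines a signal $S_{xy}(t)$ at site $x$ after an excitation at site $y$.

(I) {\em One particle.} For any self-adjoint $H$ and any Borel function $0\le f\le1$, let
\begin{equation}
S_{xy}(t)=\big|\langle x|e^{-iHt}f(H)|y\rangle\big|^2 .
\end{equation}
The choice $f=1$ is the protocol of Ref.~\cite{Wang}. Other choices describe an energy filter.

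(II) {\em Interacting particles.} Let $H$ describe fermions or hard-core bosons with uniformly bounded, finite-range, number-conserving terms. Fill site $y$, and fill each other site independently with probability $\nu\in(0,1)$. The density in this mixed state defines $S$ through
\begin{equation}
\langle n_x(t)\rangle=\nu+(1-\nu)S_{xy}(t).
\end{equation}

We call the system {\em homogeneous} if the probability law of $H$ is invariant under lattice translations. This covers independent disorder, quasiperiodic potentials with a uniformly distributed phase, and crystals with a random origin. With $\E$ the average over $H$, define
\begin{align}
\C_a(T)&=\E\,\frac1T\int_0^T\big|S_{00}(t)-S_{a0}(t)\big|^2dt,\\
R(T)&=\E\,\frac1T\int_0^T S_{00}(t)^2\,dt .
\end{align}
Thus $\C_a$ is the averaged TLTC and $R$ is the mean squared return signal. We write $\C=\max_{|a|=1}\C_a$.

We say that the system {\em has memory} if the following holds with positive probability. In (I), $H$ has an eigenvalue $E$ with $f(E)>0$. In (II), $n_0-\nu$ overlaps a normalizable operator $A$ with $[H,A]=\omega A$ for some real $\omega$. Normalizable means that $A$ is a limit of local number-conserving operators in the norm $\mathrm{Tr}(\rho_\nu A^\dagger A)^{1/2}$, where $\rho_\nu$ is the infinite-temperature state at filling $\nu$. The total energy and particle number are not normalizable.

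\medskip
\noindent{\bf Theorem 1.} {\em For a homogeneous system in either protocol:

(a) For each $a\neq0$ the limit $\C_a(\infty)$ exists. It is positive if and only if the system has memory.

(b) For every $T>0$,}
\begin{equation}\label{eq:general}
\frac{R(T)}{16d^4}\left(\frac{R(T)}{32}\right)^{2/d}\le\C(T)\le15\,R(T).
\end{equation}

Any one pair of sites therefore decides whether DTS is broken. Restoration of DTS does not require extended eigenstates, since singular continuous spectrum restores it too.

Reference~\cite{Wang} asserts that one pair suffices for an individual Hamiltonian. Without homogeneity this is false. Take a chain with hopping $-1$ and potential $-1$ on sites $0$ and $1$ only. Its odd sector is a free half-line. Its even sector has one bound state, with amplitudes $\sqrt{3/8}\;2^{1-x}$ for $x\ge1$. By Wiener's theorem only this state contributes at long times. A particle started at $0$ then leaves occupations $9/64$, $9/64$ and $9/256$ on sites $0$, $1$ and $2$. The TLTC vanishes for the pair $(0,1)$ but not for $(1,2)$.

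Some loss of a power in Eq.~\eqref{eq:general} is also unavoidable. In $d=1$, let $H=f(H)$ be the projector onto momenta $|k|<k_0$. Then $R=k_0^4/\pi^4$ and $\C=(k_0^2-\sin^2k_0)^2/\pi^4$, so $\C$ is of order $R^2$ as $k_0\to0$. The next theorem shows that this does not happen in the standard models of localization.

{\em Anderson localization transition.---} Consider protocol (I) with unit hopping and a homogeneous real potential,
\begin{equation}\label{eq:H}
H=-\sum_{|x-y|=1}|x\rangle\langle y|+\sum_xh_x|x\rangle\langle x| .
\end{equation}
Let $e_1$ be a unit lattice vector. For an integer $\ell\ge1$ and $0<\eta\le1$, let $p(\ell,\eta)$ be the probability that
\begin{equation}\label{eq:flat}
\dist(h_{je_1}-h_0,\,2\Z)<\eta\quad\text{for all }j=1,\dots,\ell .
\end{equation}

\noindent{\bf Theorem 2.} {\em For every dimension, filter and time $T$, if $p(\ell,\eta)\le R(T)/32$, then}
\begin{equation}\label{eq:main}
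\frac1{16}\Big(\frac{\eta}{24d\ell}\Big)^{16}R(T)\le\C(T)\le15\,R(T).
\end{equation}

The mechanism is as follows. A real solution of the Schr\"odinger equation can have constant modulus around $x$ only if $h_x-E$ is an even integer. When Eq.~\eqref{eq:flat} fails, this cannot hold along the whole segment for any $E$. Every wave function, however wide, must therefore vary on the lattice scale. A positivity property of time averages turns this variation into a lasting contrast. The argument does not use the spectral type, so it applies where that type is unknown.

For the AA model~\cite{AA}, $h_x=\lambda\cos2\pi(\alpha x+\theta)$ with $\alpha$ irrational and $\theta$ uniform. For given $\lambda>0$ and $\theta$, the differences $h_j-h_0$ are dense in an interval, so one of them lies outside $2\Z$. By compactness, a single pair $(\ell,\eta)$ gives $p=0$ for all $\lambda$ in a compact subset of $(0,\infty)$. Hence
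\begin{equation}\label{eq:AA}
c\,R(T)\le\C(T)\le15\,R(T),
\end{equation}
where $c>0$ is independent of $T$, of $f$, and of $\lambda$ in that subset.

For the Anderson model the $h_x$ are independent and identically distributed. Suppose their law is not concentrated on one coset of $2\Z$. Then $s=\sup_v\mathrm{Prob}[\dist(h_0-v,2\Z)<\eta]$ is less than $1$ for some $\eta$, and $p\le s^\ell$. Choosing $\ell=\lceil\ln(32/R)/\ln(1/s)\rceil$ gives
\begin{equation}\label{eq:And}
\frac{c\,R(T)}{\ln^{16}[32/R(T)]}\le\C(T)\le15\,R(T),
\end{equation}
where $c$ depends only on $d$, $\eta$ and $s$.

In both models all nearest-neighbor $\C_a$ coincide by symmetry, and the bounds pass to $T=\infty$. They imply $\ln\C/\ln R\to1$ whenever $R\to0$ as the time, the filter or the disorder varies within these ranges. The onset exponent and the critical decay exponent of the TLTC are thus those of $R$, whenever the latter exist.

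Theorem~1 also shows that a filter is needed to locate a mobility edge. For any bounded, compactly supported density of $h_0$, the Anderson model has pure point spectrum near its band edges in every dimension~\cite{Kirsch}. With $f=1$ the TLTC is therefore positive at {\em every} disorder strength, and it cannot mark a three-dimensional transition. If $f$ is the indicator of an energy window, the TLTC is positive exactly when the window contains eigenvalues.

In the AA model Eq.~\eqref{eq:AA} lets us transfer spectral information to the contrast.

\medskip
\noindent{\bf Theorem 3.} {\em Let $f=1$, and let $\alpha$ have bounded continued-fraction coefficients, as the golden mean does.

(a) For $0<\lambda<2$, $T\C(T)$ converges to a limit $\chi(\lambda)$ with $0<\chi(\lambda)<\infty$.

(b) There is $c>0$ such that, for $1\le\lambda\le3$ and $T\ge1$,
\begin{equation}\label{eq:crit}
T\C(T)\ge c\ln\min\{T,\,|\lambda-2|^{-1}\}.
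\end{equation}

(c) $\C(\infty)$ is zero at $\lambda=2$, is positive for $\lambda>2$, and tends to zero as $\lambda\downarrow2$.}
\medskip

The algebraic decay seen numerically in Ref.~\cite{Wang} thus has exponent exactly one after phase averaging. Its coefficient behaves like a susceptibility, diverging at least as $\ln[1/(2-\lambda)]$. At the critical point the TLTC tends to zero but stays above $c\ln T/T$. Beyond it the order parameter sets in without a jump.

{\em Many-body localization transition.---} Theorem~1 applies to the interacting AA chain at all couplings, and to its analogues in any dimension. Operators with $\omega=0$ are local integrals of motion, the defining objects of many-body localization~\cite{MBL,Chandran}. Let $m$ be their mean weight in the normalized density $(n_0-\nu)/\sqrt{\nu(1-\nu)}$. Then $R(\infty)\ge m^2$, and Eq.~\eqref{eq:general} gives
\begin{equation}
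\C(\infty)\ge\frac{m^{2+4/d}}{16\cdot32^{2/d}\,d^4}.
\end{equation}
Conversely, if one contrast vanishes at long times, no normalizable conserved or periodic operator overlaps the density. If instead each experiment starts from a fixed Fock state drawn from the ensemble in (II), Jensen's inequality shows that the mean TLTC is at least $(1-\nu)^2\C_a$.

The infinite-temperature background matters. The ETH argument of Ref.~\cite{Wang} takes thermal densities to be equal on different sites. At half filling and small inverse temperature $\beta$, however, the convergent high-temperature expansion~\cite{BR} gives
\begin{equation}
\langle n_x-n_{x+1}\rangle_\beta=-\frac\beta4(h_x-h_{x+1})+O(\beta^2),
\end{equation}
uniformly in the system size. With nearest-neighbor interaction $V$, the charge-density wave used there has energy per site $0$, while the infinite-temperature value is $V/4$. For small $V\ne0$ it corresponds to a small $\beta\ne0$. If the chain thermalizes, its site-averaged TLTC therefore stays positive for $\lambda\neq0$. Protocol (II) has no such thermal offset.

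{\em Topological transition.---} A half-line is not homogeneous, but Wiener's theorem treats it directly. Consider the Su-Schrieffer-Heeger chain~\cite{SSH} with alternating hoppings $J_1,J_2>0$. Start at site $1$ and compare sites $1$ and $2$. A normalizable eigenfunction must be a Floquet solution vanishing at site $0$. It then vanishes at site $2$, which forces $E=0$. This mode exists for $J_2>J_1$ and has weight $w=1-J_1^2/J_2^2$ on site $1$. The long-time TLTC is therefore
\begin{equation}
\big[\max\{0,\,1-J_1^2/J_2^2\}\big]^4 .
\end{equation}

If disorder makes the spectrum pure point, the contrast $S_{11}(t)-S_{21}(t)$ is almost periodic and equals $1$ at $t=0$. The TLTC is then positive in both phases. Filtering onto $E=0$ repairs this. For bonds $J_{1,i},J_{2,i}$ the filtered TLTC is $w^4$, with
\begin{equation}
w^{-1}=1+\sum_{k\ge1}\prod_{i=1}^k\big(J_{1,i}/J_{2,i}\big)^2 .
\end{equation}
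For independent, identically distributed cells with integrable logarithms, it is positive exactly when $\E\ln J_2>\E\ln J_1$. This is the known criterion for the topological phase~\cite{Mondragon}.

{\em Conclusion and discussion.---} In a homogeneous system, DTS breaking is equivalent to local memory, and two sites detect it. In the Anderson and AA models the equivalence holds at the level of critical exponents. A two-site contrast can therefore be used for scaling analyses as well as for locating phases.

These results do not prove that a many-body localized phase or a three-dimensional metal exists. They identify the exponents of the TLTC with those of $R$, but do not compute the onset exponent. We do not claim that Eq.~\eqref{eq:crit} is sharp, and we have not optimized the constants in Eq.~\eqref{eq:main}. A converse to the many-body criterion for a single Fock state remains open.

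\section{End Matter}

\subsection{Spectral measures and time averages}

In both protocols there are a Hilbert space, a self-adjoint generator $\mathcal L=[H,\cdot\,]$, and vectors $q_x$ such that
\begin{equation}\label{eq:rep}
S_{xy}(t)=\langle q_x,e^{-i\mathcal Lt}q_y\rangle,\quad
\Big\|\sum_xc_xq_x\Big\|^2\le\sum_x|c_x|^2 .
\end{equation}
In (I), take Hilbert-Schmidt operators and $q_x=f(H)^{1/2}|x\rangle\langle x|f(H)^{1/2}$. In (II), take the normalizable operators and the orthonormal vectors $q_x=(n_x-\nu)/\sqrt{\nu(1-\nu)}$. The infinite-volume dynamics exists~\cite{BR} and preserves $\rho_\nu$. The signal $S_{xy}$ is real because $\rho_\nu$ is a trace on number-conserving operators.

For a measure $\zeta$, write $\hat\zeta(t)=\int e^{-i\omega t}d\zeta(\omega)$. By the spectral theorem $S_{xy}=\hat\sigma_{xy}$, where $(\sigma_{xy})$ is a positive semidefinite matrix of measures. Let $\sigma_u$ be the spectral measure of a vector $u$. The Cauchy-Schwarz inequality gives, for $s>0$,
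\begin{align}
|\sigma_{xy}|&\le\tfrac12(\sigma_{xx}+\sigma_{yy}),\label{eq:cs1}\\
\sigma_{u+v}&\le(1+s)\sigma_u+(1+s^{-1})\sigma_v .\label{eq:cs2}
\end{align}

For a random function $F(t)$ define two norms,
\begin{align*}
[F]_T^2&=\E\,\frac1T\int_0^T|F|^2dt,\\
\|F\|_T^2&=\E\,\frac1T\int_{-T}^T\Big(1-\frac{|t|}T\Big)|F|^2dt .
\end{align*}
Comparing the weights gives $[F]_T^2\le4\|F\|_{2T}^2$. For even $F$ it gives
\begin{equation}\label{eq:even}
[F]_T^2\le2\|F\|_{2T}^2,\qquad\|F\|_T^2\le2[F]_T^2 .
\end{equation}
The triangular weight has Fourier transform $K_T(\omega)=[\sin(\omega T/2)/(\omega T/2)]^2\ge0$, so
\begin{equation}\label{eq:kernel}
\|\hat\zeta\|_T^2=\E\iint K_T(\omega-\omega')\,d\zeta(\omega)\,d\bar\zeta(\omega').
\end{equation}
Hence $|\zeta|\le\zeta'$ implies $\|\hat\zeta\|_T\le\|\hat\zeta'\|_T$. This is the classical majorant property of even norms~\cite{HL}. Since $K_{2T}\le K_T$, we also have $\|\hat\zeta\|_{2T}\le\|\hat\zeta\|_T$ for $\zeta\ge0$.

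Put $r=\|S_{00}\|_T^{1/2}\le1$. The function $S_{00}$ is even, so
\begin{equation}\label{eq:r}
R(T)/2\le r^4\le2R(T).
\end{equation}

\subsection{Proof of Theorem 1}

{\em Long-time limit.---} Wiener's theorem states that $T^{-1}\int_0^T|\hat\zeta|^2dt\to\sum_\omega|\zeta(\{\omega\})|^2$. By dominated convergence,
\[
\C_a(\infty)=\E\sum_\omega\big|\sigma_{00}(\{\omega\})-\sigma_{a0}(\{\omega\})\big|^2 .
\]
Let $\Pi$ project onto the closed span of the eigenvectors of $\mathcal L$. If $\Pi q_0=0$ almost surely, neither measure has atoms, and $\C_a(\infty)=0$.

Conversely, suppose $\C_a(\infty)=0$. Summing the atoms gives $\langle q_0,\Pi q_0\rangle=\langle q_a,\Pi q_0\rangle$ almost surely. By homogeneity $\E\|\Pi q_a\|^2=\E\|\Pi q_0\|^2$, so $\E\|\Pi(q_0-q_a)\|^2=0$. Homogeneity then gives $\Pi q_{ka}=\Pi q_0$ for all $k$. Averaging over $0\le k<n$ and using Eq.~\eqref{eq:rep}, we find $\|\Pi q_0\|\le n^{-1/2}$ for every $n$. Thus $\Pi q_0=0$.

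In (II), $\Pi q_0\ne0$ with positive probability is the definition of memory. In (I), let $\mu_{xy}$ be the measure with $\hat\mu_{xy}(t)=\langle x|e^{-iHt}f(H)|y\rangle$. Then $\sigma_{00}$ is the image of $\mu_{00}\otimes\mu_{00}$ under $(E,E')\mapsto E-E'$, so it has an atom exactly when $\mu_{00}$ does. An eigenvalue with $f(E)>0$ exists exactly when some $\mu_{xx}$ has an atom. Homogeneity completes the proof of (a).

{\em Upper bound.---} Equation~\eqref{eq:cs1}, the majorant property and homogeneity give
\[
[S_{a0}]_T^2\le4\|S_{a0}\|_{2T}^2\le4\|S_{00}\|_{2T}^2\le4r^4\le8R(T).
\]
Hence $\C_a(T)\le(1+\sqrt8)^2R(T)\le15R(T)$.

{\em Lower bound.---} We follow the idea behind Nash's inequality~\cite{Nash}. For a finite real combination $u=\sum c_xq_x$, set $N(u)=\|\hat\sigma_u\|_T^{1/2}$. Equation~\eqref{eq:cs2} and the majorant property give
\[
N(u+v)^2\le(1+s)N(u)^2+(1+s^{-1})N(v)^2 .
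\]
Optimizing $s$ shows that $N$ obeys the triangle inequality. It is invariant under translation of the coefficients, and it satisfies $N(u)^2\le\sum c_x^2$ and $N(q_0)=r$.

Let $\epsilon=\max_{|a|=1}N(q_0-q_a)$. The function
\[
\hat\sigma_{q_0-q_a}=(S_{00}-S_{a0})+(S_{aa}-S_{0a})
\]
is real and even. Its two brackets have $[\,\cdot\,]_T$ norms $\C_a^{1/2}$ and $\C_{-a}^{1/2}$. Equation~\eqref{eq:even} therefore gives $\epsilon^4\le8\,\C(T)$.

Let $\bar q$ be the mean of $q_x$ over $\{0,\dots,L-1\}^d$. The mean lattice distance from the origin in this cube is $d(L-1)/2$, so
\[
r\le N(q_0-\bar q)+N(\bar q)\le\tfrac12d(L-1)\epsilon+L^{-d/2}.
\]
For $r>0$ choose $L=\lceil(2/r)^{2/d}\rceil$. This yields $\epsilon\ge(r/d)(r/2)^{2/d}$. Together with Eq.~\eqref{eq:r}, it proves (b).

{\em Order of limits.---} Reference~\cite{Wang} takes $T\to\infty$ in a finite system first. Our vanishing statement covers that order too, in (II) and in (I) with $f=1$ and bounded finite-range $H$. In a box centered at the origin, Eq.~\eqref{eq:cs1} and $K_T(0)=1$ bound the infinite-time TLTC by $\|(3S_{00}+S_{aa})/2\|_T^2$, for every $T$. As the box grows, this converges to its infinite-volume value, which is at most $4r^4\le8R(T)$. Without memory, $R(T)\to0$.

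\subsection{Proof of Theorem 2}

Only the lower bound remains. For a random measure $\zeta$ on the energy axis, let
\[
\|\zeta\|_*^4=\big\||\hat\zeta|^2\big\|_T^2 .
\]
This is an $L^4$ norm of $\hat\zeta$. As in Eq.~\eqref{eq:kernel}, its fourth power is the mean integral of $K_T(E_1+E_2-E_3-E_4)\ge0$ against $\zeta\otimes\zeta\otimes\bar\zeta\otimes\bar\zeta$. It therefore has the majorant property. For positive measures, discarding cross terms gives
\begin{equation}\label{eq:super}
\|\zeta+\zeta'\|_*^4\ge\|\zeta\|_*^4+\|\zeta'\|_*^4 .
\end{equation}
Since $S_{xy}=|\hat\mu_{xy}|^2$, we have $\|\mu_{xx}\|_*=r$ for every $x$.

{\em Step 1: variation at each energy.---} Fix a sample. Consider the segment $\{0,e_1,\dots,\ell e_1\}$ together with its neighbors. Because $H$ is real, the measures $\mu_{xy}$ on these sites form a real positive semidefinite matrix. Write their densities with respect to $\sum_x\mu_{xx}$ as $u_x(E)\cdot u_y(E)$, with real vectors $u_x(E)$. For almost every $E$ and every $x$ on the segment,
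\begin{equation}\label{eq:schr}
(h_x-E)u_x=\sum_{|y-x|=1}u_y .
\end{equation}
Indeed, by Eq.~\eqref{eq:H} the difference of the two sides is orthogonal to every $u_z$, and it lies in their span.

For each bond define the positive measure
\[
\delta_{xy}=\mu_{xx}+\mu_{yy}-2|\mu_{xy}| .
\]
Its density is $g_{xy}^2$, where $g_{xy}=\min_\pm|u_x\pm u_y|$. Each $u_y$ in Eq.~\eqref{eq:schr} is within $g_{xy}$ of $u_x$ or $-u_x$, and a sum of $2d$ signs is even. Hence
\begin{equation}\label{eq:rough}
\dist(h_x-E,2\Z)\,|u_x|\le\sum_{|y-x|=1}g_{xy}.
\end{equation}

Let $G$ be the event that Eq.~\eqref{eq:flat} fails. On $G$, for every $E$ some site $x$ of the segment has $\dist(h_x-E,2\Z)\ge\eta/2$. Apply Eq.~\eqref{eq:rough} at that site. Then move back to the origin using $\big||u_y|-|u_z|\big|\le g_{yz}$. This gives
\[
|u_0|\le(1+2/\eta)\sum_{b\in B}g_b\le\frac3\eta\sum_{b\in B}g_b ,
\]
where $B$ is the set of bonds touching the segment and $|B|\le4d\ell$. By Cauchy-Schwarz, on $G$ we have the inequality of measures
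\begin{equation}\label{eq:dom}
\mu_{00}\le\frac9{\eta^2}|B|\sum_{b\in B}\delta_b .
\end{equation}

{\em Step 2: one bond has a large defect.---} Put $Q=(12d\ell/\eta)^2$. Equation~\eqref{eq:dom}, the majorant property and homogeneity give
\[
\|1_G\,\mu_{00}\|_*\le Q\max_{|a|=1}\|\delta_{0a}\|_* .
\]
Since $|\hat\mu_{00}|\le1$, the hypothesis and Eq.~\eqref{eq:r} give $\|1_{G^c}\mu_{00}\|_*\le p^{1/4}\le r/2$. So $\|\delta_{0a}\|_*\ge r/(2Q)$ for some neighbor $a$.

{\em Step 3: the defect lowers the neighboring signal.---} We have $|\mu_{a0}|+\delta_{0a}/2=(\mu_{00}+\mu_{aa})/2$, and the right side has norm at most $r$. The majorant property and Eq.~\eqref{eq:super} imply
\[
\|S_{a0}\|_T^2=\|\mu_{a0}\|_*^4\le r^4\big[1-(4Q)^{-4}\big].
\]
Therefore
\[
\|S_{00}-S_{a0}\|_T\ge r^2-\|S_{a0}\|_T\ge\tfrac12r^2(4Q)^{-4}.
\]
Both signals are even because $H$ is real. Equations~\eqref{eq:even} and \eqref{eq:r} now give $\C_a(T)\ge R(T)(4Q)^{-8}/16$, which is Eq.~\eqref{eq:main}.

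\subsection{Proof of Theorem 3}

We use the following results, stated in our normalization. All of them apply to the frequencies in the theorem.

(i) For $0<\lambda<2$ and Diophantine $\alpha$, $|\hat\mu_{00}(t)|\le C(1+|t|)^{-1/2}$, uniformly in $\theta$ (Theorem~1.2 of Ref.~\cite{WZ}).

(ii) Let $Q_n$ be the continued-fraction denominators of an irrational $\alpha$. For $\lambda=2$ and $n\ge4$, the spectrum is covered by at most $Q_n+Q_{n-1}$ intervals of total length at most $C/Q_n$ (Theorem~7.11 of Ref.~\cite{BJK}).

(iii) For $\lambda=2$ there are no eigenvalues~\cite{J21}. For $\lambda>2$ and Diophantine $\alpha$, the spectrum is pure point for almost every $\theta$~\cite{J99}.

{\em Extended phase.---} By (i), $TR(T)$ is bounded. The quantity $T\C(T)$ is nondecreasing, and it is positive because the contrast equals $1$ at $t=0$. It is at most $15\,TR(T)$, so it converges. This proves (a).

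{\em Critical region.---} Let $1\le t\le|\lambda-2|^{-1}$. Since the continued-fraction coefficients are bounded, there is $n\ge4$ with $\sqrt t\le Q_n\le C\sqrt t$. The spectrum at $\lambda$ lies within $1/t$ of the spectrum at $\lambda=2$. By (ii), it meets at most $C\sqrt t$ cells $I$ of a grid of spacing $1/t$. Thus $\sum_I\mu_{00}(I)^2\ge c/\sqrt t$.

We convert this into a return estimate in the usual way~\cite{Last}. Since $K_t(\omega)\ge0.9$ for $|\omega|\le1/t$,
\[
\frac2t\int_0^tS_{00}(s)\,ds\ge\iint K_t(E-E')\,d\mu_{00}\,d\mu_{00}\ge\frac{c}{\sqrt t}.
\]
Hardy's inequality then gives, for every $\theta$,
\begin{align*}
4\int_0^TS_{00}^2\,dt&\ge\int_0^T\Big(\frac1t\int_0^tS_{00}\,ds\Big)^2dt\\
&\ge c\ln\min\{T,|\lambda-2|^{-1}\}.
\end{align*}
Averaging over $\theta$ and applying Eq.~\eqref{eq:AA} proves (b).

{\em Onset of order.---} By (iii) and Theorem~1, $\C(\infty)$ is positive for $\lambda>2$ and zero at $\lambda=2$, where also $R(\infty)=0$. Keeping only the diagonal in Eq.~\eqref{eq:kernel} gives $R_\lambda(\infty)\le\|S_{00}\|_T^2$ for every $T$. At fixed $T$ the right side is continuous in $\lambda$. Hence
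\[
\limsup_{\lambda\downarrow2}\C_\lambda(\infty)\le30\,R_{\lambda=2}(T).
\]
Letting $T\to\infty$ proves (c).

\begin{thebibliography}{99}
\bibitem{Anderson} P. W. Anderson, Phys. Rev. {\bf 109}, 1492 (1958).
\bibitem{EM} F. Evers and A. D. Mirlin, Rev. Mod. Phys. {\bf 80}, 1355 (2008).
\bibitem{MBL} D. A. Abanin, E. Altman, I. Bloch, and M. Serbyn, Rev. Mod. Phys. {\bf 91}, 021001 (2019).
\bibitem{Wang} Y. Wang, {\em Emergent dynamical translational symmetry breaking as an order principle for localization and topological transitions}, arXiv:2511.04360.
\bibitem{KS} H. Kunz and B. Souillard, Commun. Math. Phys. {\bf 78}, 201 (1980).
\bibitem{Last} Y. Last, J. Funct. Anal. {\bf 142}, 406 (1996).
\bibitem{Mazur} P. Mazur, Physica {\bf 43}, 533 (1969); M. Suzuki, Physica {\bf 51}, 277 (1971).
\bibitem{Chandran} A. Chandran, I. H. Kim, G. Vidal, and D. A. Abanin, Phys. Rev. B {\bf 91}, 085425 (2015).
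\bibitem{Echo} V. N. Prigodin, B. L. Altshuler, K. B. Efetov, and S. Iida, Phys. Rev. Lett. {\bf 72}, 546 (1994).
\bibitem{Imbalance} P. P\"opperl, I. V. Gornyi, and A. D. Mirlin, {\em Memory effects in the density-wave imbalance in delocalized disordered systems}, arXiv:2202.01485.
\bibitem{AA} S. Aubry and G. Andr\'e, Ann. Israel Phys. Soc. {\bf 3}, 133 (1980).
\bibitem{Kirsch} W. Kirsch, {\em An invitation to random Schr\"odinger operators}, arXiv:0709.3707.
\bibitem{BR} O. Bratteli and D. W. Robinson, {\em Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed. (Springer, 1997).
\bibitem{SSH} W. P. Su, J. R. Schrieffer, and A. J. Heeger, Phys. Rev. Lett. {\bf 42}, 1698 (1979).
\bibitem{Mondragon} I. Mondragon-Shem, T. L. Hughes, J. Song, and E. Prodan, Phys. Rev. Lett. {\bf 113}, 046802 (2014).
\bibitem{HL} G. H. Hardy and J. E. Littlewood, Quart. J. Math. {\bf 6}, 304 (1935).
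\bibitem{Nash} J. Nash, Amer. J. Math. {\bf 80}, 931 (1958).
\bibitem{WZ} Z. Wang and Q. Zhou, {\em Square-root profiles and sharp Fourier decay of quasiperiodic spectral measures}, arXiv:2610.18259.
\bibitem{BJK} S. Becker, S. Jitomirskaya, and I. Krasovsky, {\em Critical almost Mathieu operator: hidden singularity, gap continuity, and the Hausdorff dimension of the spectrum}, arXiv:1909.04429.
\bibitem{J21} S. Jitomirskaya, Adv. Math. {\bf 392}, 107997 (2021).
\bibitem{J99} S. Jitomirskaya, Ann. of Math. {\bf 150}, 1159 (1999).
\end{thebibliography}
\end{document}
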